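# The stochastic transport equation with BV drift: a short proof without renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attanasio and Flandoli proved that the stochastic transport equation is well posed in $L^\infty$ for a class of BV drifts with unbounded divergence. Their proof renormalizes the solution, using Ambrosio's commutator estimates and Alberti's rank-one theorem. We give a short, self-contained proof that uses none of these. Uniqueness follows from one energy inequality for the two-point function $E[u(t,x)u(t,y)]$, applied twice. The proof works for any filtration and also removes the global assumption on $Db$.

## 1. The theorem

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. The filtration may be larger than the one generated by $W$. For a deterministic drift $b:[0,T]\times\mathbb R^d\to\mathbb R^d$, consider

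$$du+b\cdot\nabla u\,dt+\nabla u\circ dW=0,\qquad u|_{t=0}=u_0\in L^\infty(\mathbb R^d). \tag{1}$$

Write $\langle f,\varphi\rangle=\int f\varphi\,dx$, and let $B_R\subset\mathbb R^d$ be the open ball of radius $R$ about $0$.

As in [AF], a *weak $L^\infty$-solution* is a function $u\in L^\infty(\Omega\times[0,T]\times\mathbb R^d)$ with the following property. For each $\varphi\in C_c^\infty(\mathbb R^d)$, the process $\langle u_t,\varphi\rangle$ has a modification that is a continuous adapted semimartingale, and for every $t$, almost surely,

$$\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\langle u_s,\operatorname{div}(b_s\varphi)\rangle\,ds+\int_0^t\langle u_s,\nabla\varphi\rangle\circ dW_s .$$

The equivalent Itô form is

$$\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big\langle u_s,\operatorname{div}(b_s\varphi)+\tfrac12\Delta\varphi\big\rangle\,ds+\int_0^t\langle u_s,\nabla\varphi\rangle\cdot dW_s . \tag{2}$$

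Indeed, either identity applied to $\partial_k\varphi$ shows that the covariation of $\langle u,\partial_k\varphi\rangle$ with $W^k$ is $\int_0^t\langle u_s,\partial_k^2\varphi\rangle\,ds$.

**Theorem.** *Assume:*

**(H1)** *$b_t\in BV_{\rm loc}(\mathbb R^d;\mathbb R^d)$ for a.e. $t$, and for every $R$,*
$$\operatorname{div}b\in L^1([0,T]\times B_R),\qquad \int_0^T|Db_t|(B_R)\,dt<\infty .$$

**(H2)** *$b=b_1+b_2$, and there is $a\in L^1(0,T)$ with $a\ge1$ such that, for a.e. $t$,*
$$|b_1|^2\le a(t),\qquad |b_2|\le a(t)(1+|x|),\qquad \operatorname{div}b_2\le a(t).$$
*The last inequality is meant in the sense of distributions.*

*Then for every $u_0\in L^\infty(\mathbb R^d)$, equation (1) has a unique weak $L^\infty$-solution.*

This contains the main theorem of Attanasio and Flandoli [AF, Theorem 1]. That theorem assumes $b,\operatorname{div}b\in L^1_{\rm loc}$, $b_t\in BV_{\rm loc}$ for a.e. $t$, and

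$$\int_0^T\!\!\int_{\mathbb R^d}\frac{d|Db_t|(x)}{(1+|x|)^N}\,dt<\infty\quad\text{for some }N>d. \tag{3}$$

These conditions imply (H1). It also assumes $b_1\in L^2_tL^\infty_x$ and $\frac{|b_2|}{1+|x|},\ \operatorname{div}b_2\in L^1_tL^\infty_x$. These give (H2) with

$$a=1+\|b_1\|_\infty^2+\Big\|\frac{b_2}{1+|x|}\Big\|_\infty+\|\operatorname{div}b_2\|_\infty .$$

## 2. Earlier work and what is new

**The known proof.** The proof in [AF] first shows that $\beta(u)$ solves (1) whenever $u$ does, following DiPerna–Lions [DL] and Ambrosio [Am]. This requires:

- the decomposition of $Db$ into absolutely continuous and singular parts;
- Ambrosio's two commutator estimates;
- a random defect measure, which is shown to vanish by optimizing over anisotropic mollifiers;
- Alberti's rank-one theorem [Al].

A weighted energy estimate for $E[\beta(u)]$ then gives uniqueness. The rank-one theorem can be replaced by a more elementary lemma of Alberti (see [De]), but the other ingredients remain. To my knowledge, this has been the only route to the full theorem.

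**Other methods.** The known arguments that avoid renormalization prove different statements.

- Maurelli [Ma] uses Wiener chaos. He needs no BV regularity, but he requires more integrability of $\operatorname{div}b$, and obtains uniqueness only among solutions adapted to the Brownian filtration.
- Fedrizzi, Neves and Olivera [FNO] use stochastic exponentials. Neves and Olivera [NO] extend this method to $b\in L^2\cap L^\infty$ with $\operatorname{div}b\in L^1_{\rm loc}$. Both papers use the Brownian filtration and *assume* that $E[uF]\in L^2_tH^1_x$ for every stochastic exponential $F$.
- Flandoli, Gubinelli and Priola [FGP] use stochastic flows and need Hölder continuous $b$.
- Beck, Flandoli, Gubinelli and Maurelli [BFGM] use duality. For the transport equation they need a Ladyzhenskaya–Prodi–Serrin condition on both $b$ and $\operatorname{div}b$.

**What is new.** We prove the full theorem with none of the four ingredients listed above, and without assumption (3). We use one fixed mollifier, and no fine property of BV functions. Uniqueness needs only Itô's product rule, integration by parts, weak compactness in $L^2$, dominated convergence and Gronwall's lemma. The renormalization theorem of [AF] is neither used nor reproved.

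The idea is to study $w(t,x,y)=E[u_t(x)u_t(y)]$. Its equation diffuses only in the diagonal directions $\nabla_x+\nabla_y$. This is enough, for two reasons.

1. Since $(\operatorname{div}b_1)(x)=(\nabla_x+\nabla_y)\cdot b_1(x)$, the diagonal diffusion controls the unbounded part of the divergence.
2. A mere *bound* on the commutator gives $(\nabla_x+\nabla_y)w\in L^2_{\rm loc}$. Averages of $w$ in $y$ are then $H^1_{\rm loc}$ in $x$, and on such functions the commutator *tends to zero* for a trivial reason.

**Borrowed ideas.** Closed equations for two-point functions are classical in Kraichnan's model [Kr]; see also [Ro]. In the Lemma below, part (a) is the elementary bound underlying [DL], and part (b) is an observation of Le Bris and Lions [LL]. For advection–diffusion equations, the scheme of proving regularity first and uniqueness second appears in [BCC]. The polynomial weight and the separate treatment of $b_1$ and $b_2$ follow [AF]. The existence proof is the standard compactness argument, as in [FGP].

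## 3. The commutator

Fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$. For $0<\varepsilon<1$, put $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$ and $f^\varepsilon=f*\rho_\varepsilon$. Constants $C$ depend only on $d$, $\rho$ and the cutoff $\chi$ fixed below.

For a.e. $t$, the field $b=b_t$ lies in $BV_{\rm loc}\cap L^\infty_{\rm loc}$ and has divergence in $L^1_{\rm loc}$. Fix such a $t$. For $f\in L^\infty(\mathbb R^d)$, define the distribution $b\cdot\nabla f=\operatorname{div}(bf)-f\operatorname{div}b$ and the commutator

$$\mathcal C_\varepsilon f=b\cdot\nabla f^\varepsilon-(b\cdot\nabla f)^\varepsilon .$$

Writing out the convolutions gives

$$\mathcal C_\varepsilon f(x)=\int f(x-\varepsilon h)\,\frac{b(x)-b(x-\varepsilon h)}{\varepsilon}\cdot\nabla\rho(h)\,dh+(f\operatorname{div}b)^\varepsilon(x). \tag{4}$$

**Lemma.**

(a) *We have $|\mathcal C_\varepsilon f|\le\|f\|_\infty\,k_\varepsilon$, where $k_\varepsilon$ does not depend on $f$ and*
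$$\int_{B_R}k_\varepsilon\,dx\le K_R(t):=C\,|Db_t|(B_{R+1}).$$

(b) *If $f\in L^\infty\cap H^1_{\rm loc}$, then $\mathcal C_\varepsilon f\to0$ in $L^1_{\rm loc}$ as $\varepsilon\to0$.*

*Proof.* (a) By (4), we may take

$$k_\varepsilon(x)=\int\frac{|b(x)-b(x-\varepsilon h)|}{\varepsilon}\,|\nabla\rho(h)|\,dh+\big(|\operatorname{div}b|*\rho_\varepsilon\big)(x).$$

The bound follows from $|\operatorname{div}b|\,dx\le C|Db|$ and

$$\int_{B_R}|b(x)-b(x-h)|\,dx\le|h|\,|Db|(B_{R+1}),\qquad |h|<1 .$$

This last inequality follows from the fundamental theorem of calculus for smooth $b$, and by mollification in general.

(b) By the product rule, the distribution $b\cdot\nabla f$ is the pointwise product of $b\in L^\infty_{\rm loc}$ and $\nabla f\in L^2_{\rm loc}$. (Apply the rule to $f^\delta$ and let $\delta\to0$.) Both $b\cdot\nabla f^\varepsilon$ and $(b\cdot\nabla f)^\varepsilon$ converge to this product in $L^1_{\rm loc}$. ∎

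By (H1), $K_R\in L^1(0,T)$ for every $R$.

## 4. Uniqueness

By linearity, it suffices to show that a solution with $u_0=0$ and $|u|\le1$ vanishes. Statements at a fixed time are meant for a.e. $t$, and we often omit $t$. For $z=(x,y)\in\mathbb R^{2d}$, put

$$w(z)=E[u(x)u(y)],\qquad w_\varepsilon(z)=E[u^\varepsilon(x)u^\varepsilon(y)].$$

Then $w_\varepsilon=w*(\rho_\varepsilon\otimes\rho_\varepsilon)$. In particular, $w_\varepsilon$ is smooth in $z$, $|w_\varepsilon|\le1$, and $w_\varepsilon\to w$ a.e. We also write

$$\bar\nabla=\nabla_x+\nabla_y,\qquad \bar\Delta=\bar\nabla\cdot\bar\nabla=\Delta_x+2\nabla_x\cdot\nabla_y+\Delta_y,\qquad \mathbf b(z)=(b(x),b(y)).$$

### Step 1. The equation for $w_\varepsilon$

Taking $\varphi=\rho_\varepsilon(x-\cdot)$ in (2) gives

$$du^\varepsilon(x)=\big(\tfrac12\Delta u^\varepsilon-b\cdot\nabla u^\varepsilon+\mathcal C_\varepsilon u\big)(x)\,dt-\nabla u^\varepsilon(x)\cdot dW .$$

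Apply Itô's product rule to $u^\varepsilon(x)u^\varepsilon(y)$ and take expectations. The stochastic integrals have bounded integrands, so they have mean zero. The covariation contributes $E[\nabla u^\varepsilon(x)\cdot\nabla u^\varepsilon(y)]=\nabla_x\cdot\nabla_yw_\varepsilon$. Hence $w_\varepsilon$ is absolutely continuous in $t$, vanishes at $t=0$, and satisfies

$$\partial_tw_\varepsilon=\tfrac12\bar\Delta w_\varepsilon-\mathbf b\cdot\nabla_zw_\varepsilon+q_\varepsilon(x,y)+q_\varepsilon(y,x), \tag{5}$$

where

$$q_\varepsilon(x,y)=E\big[\mathcal C_\varepsilon u(x)\,u^\varepsilon(y)\big].$$

By Lemma (a),

$$Q_{\varepsilon,R}(t):=\int_{B_R\times B_R}|q_\varepsilon|\,dz\le|B_R|\,K_R(t). \tag{6}$$

In particular, every term of (5) lies in $L^1_{\rm loc}([0,T]\times\mathbb R^{2d})$.

### Step 2. The energy inequality

Let $m(z)=(1+|z|^2)^{-d-1}$, which is integrable on $\mathbb R^{2d}$. Fix $\chi\in C_c^\infty(\{|z|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|z|\le\frac12$. For $R\ge1$, put $\Phi=\Phi_R=m\,\chi(\cdot/R)$. Then $\Phi$ is supported in $B_R\times B_R$ and, uniformly in $R$,

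$$0\le\Phi\le m\le1,\qquad(1+|z|)\,|\nabla_z\Phi|+|\nabla_z^2\Phi|\le Cm .$$

Multiply (5) by $2\Phi w_\varepsilon$ and integrate by parts in $z$. With $g=\Phi w_\varepsilon^2\ge0$, this gives

$$\begin{aligned}
\frac d{dt}\int\Phi w_\varepsilon^2+\int\Phi|\bar\nabla w_\varepsilon|^2\le{}&\int w_\varepsilon^2\big(\tfrac12\bar\Delta\Phi+\mathbf b\cdot\nabla_z\Phi\big)\\
&+\int g\,\big[(\operatorname{div}b)(x)+(\operatorname{div}b)(y)\big]+4Q_{\varepsilon,R}.
\end{aligned}$$

By (H2), $|\mathbf b|\le Ca(1+|z|)$. So the first integral on the right is at most $Ca\int mw_\varepsilon^2$.

For the second integral, note that $\int b_1(x)\cdot\nabla_yg\,dz=0$, because $b_1(x)$ does not depend on $y$. Thus (H2) gives

$$\int g\,(\operatorname{div}b)(x)\le-\int b_1(x)\cdot\nabla_xg+a\int g=-\int b_1(x)\cdot\bar\nabla g+a\int g .$$

The same holds with $y$ in place of $x$. By Young's inequality, the second integral is therefore at most

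$$\begin{aligned}
2\sqrt a\int|\bar\nabla g|+2a\int g
&\le4\sqrt a\int\Phi\,|w_\varepsilon|\,|\bar\nabla w_\varepsilon|+Ca\int mw_\varepsilon^2\\
&\le\frac12\int\Phi|\bar\nabla w_\varepsilon|^2+Ca\int mw_\varepsilon^2 .
\end{aligned}$$

Integrating in time, we obtain

$$\int\Phi_R\,w_\varepsilon(t)^2+\frac12\int_0^t\!\!\int\Phi_R|\bar\nabla w_\varepsilon|^2\le C\int_0^ta(s)\int m\,w_\varepsilon(s)^2\,dz\,ds+4\int_0^TQ_{\varepsilon,R}\,ds, \tag{7}$$

with $C$ independent of $\varepsilon$ and $R$.

### Step 3. First use of (7): regularity

For fixed $R$, the right side of (7) is bounded uniformly in $\varepsilon$, by (6) and $|w_\varepsilon|\le1$. So $\bar\nabla w_\varepsilon$ is bounded in $L^2([0,T]\times\{|z|<R/2\})$. By weak compactness, $\bar\nabla w$ belongs to this space. Since $R$ is arbitrary,

$$\bar\nabla w(t)\in L^2_{\rm loc}(\mathbb R^{2d})\quad\text{for a.e. }t .$$

Fix such a $t$. For $\psi\in C_c^\infty(\mathbb R^d)$, define

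$$f_\psi(x)=E\big[u(x)\langle u,\psi\rangle\big]=\int w(x,y)\psi(y)\,dy .$$

Since $\nabla_x=\bar\nabla-\nabla_y$, we have, in the sense of distributions,

$$\nabla f_\psi(x)=\int\big[\bar\nabla w(x,y)\,\psi(y)+w(x,y)\,\nabla\psi(y)\big]\,dy .$$

The right side lies in $L^2_{\rm loc}$. Thus $f_\psi\in L^\infty\cap H^1_{\rm loc}$, and Lemma (b) gives

$$\mathcal C_\varepsilon f_\psi\to0\ \text{ in }L^1_{\rm loc}\qquad\text{for every }\psi\in C_c^\infty(\mathbb R^d). \tag{8}$$

### Step 4. The error term vanishes

Keep $t$ as in Step 3 and fix $\delta\in(0,1)$. Put $\psi_y=\rho_\delta(y-\cdot)$, so that $\langle u,\psi_y\rangle=u^\delta(y)$ and $|f_{\psi_y}|\le1$. Since $b$ is deterministic, (4) and Fubini's theorem give

$$E[\mathcal C_\varepsilon u(x)\,u^\delta(y)]=\mathcal C_\varepsilon f_{\psi_y}(x).$$

Write $u^\varepsilon(y)=u^\delta(y)+(u^\varepsilon-u^\delta)(y)$ in the definition of $q_\varepsilon$. By Lemma (a),

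$$|q_\varepsilon(x,y)|\le|\mathcal C_\varepsilon f_{\psi_y}(x)|+k_\varepsilon(x)\,E|u^\varepsilon(y)-u^\delta(y)| .$$

Integrating over $B_R\times B_R$ gives

$$Q_{\varepsilon,R}(t)\le\int_{B_R}\|\mathcal C_\varepsilon f_{\psi_y}\|_{L^1(B_R)}\,dy+K_R(t)\,E\|u^\varepsilon-u^\delta\|_{L^1(B_R)} .$$

The integrand in the first term is at most $K_R(t)$, and by (8) it tends to $0$ for every $y$. Hence

$$\limsup_{\varepsilon\to0}Q_{\varepsilon,R}(t)\le K_R(t)\,E\|u-u^\delta\|_{L^1(B_R)} .$$

Letting $\delta\to0$ shows that $Q_{\varepsilon,R}(t)\to0$ for a.e. $t$. By (6) and dominated convergence,

$$\int_0^TQ_{\varepsilon,R}\,dt\to0\qquad\text{as }\varepsilon\to0. \tag{9}$$

### Step 5. Second use of (7): conclusion

The function $M(t)=\int m\,w(t)^2\,dz$ is bounded. In (7), drop the gradient term, let $\varepsilon\to0$ using (9), and then let $R\to\infty$. We get

$$M(t)\le C\int_0^ta(s)M(s)\,ds .$$

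By Gronwall's lemma, $w(t)=0$ for a.e. $t$. For these $t$, we have $E[u^\varepsilon_t(x)^2]=w_\varepsilon(t,x,x)=0$ for all $x$ and $\varepsilon$. Therefore $u=0$ a.e. on $\Omega\times[0,T]\times\mathbb R^d$, and the continuous versions of the processes $\langle u_t,\varphi\rangle$ are indistinguishable from zero. ∎

## 5. Existence

This part uses only $b,\operatorname{div}b\in L^1_{\rm loc}([0,T]\times\mathbb R^d)$.

**Approximation.** By mollification and cutoff, choose smooth, compactly supported fields $b^n$ with $b^n\to b$ and $\operatorname{div}b^n\to\operatorname{div}b$ in $L^1([0,T]\times B_R)$ for every $R$. Take a Borel representative of $u_0$ bounded by $\|u_0\|_\infty$, and put $u_0^n=u_0\mathbf 1_{B_n}$. Let

$$X^n_t(x)=x+\int_0^tb^n(s,X^n_s(x))\,ds+W_t .$$

For each Brownian path, this is an ODE for $X^n_t-W_t$ with a spatially smooth field. So $X^n_t$ is a diffeomorphism. Its Jacobian determinant solves $\dot J^n=(\operatorname{div}b^n)(t,X^n)J^n$ and is bounded for each $n$.

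Set $u^n_t=u_0^n\circ(X^n_t)^{-1}$. Then $u^n$ is progressively measurable, $|u^n|\le\|u_0\|_\infty$, and

$$\langle u^n_t,\varphi\rangle=\int u^n_0\,\varphi(X^n_t)\,J^n_t\,dx.$$

Itô's formula gives

$$d\big[\varphi(X^n)J^n\big]=\big(\operatorname{div}(b^n\varphi)+\tfrac12\Delta\varphi\big)(X^n)\,J^n\,dt+J^n\,\nabla\varphi(X^n)\cdot dW .$$

Integrate this against the finite signed measure $u^n_0\,dx$. The integrands are bounded, so the stochastic Fubini theorem applies. It shows that $u^n$ satisfies (2) with data $b^n,u_0^n$.

**Passage to the limit.** By weak compactness in $L^2(P\otimes dt\otimes e^{-|x|}dx)$ and the uniform bound, a subsequence of $u^n$ converges weakly-$*$ in $L^\infty$ to a bounded, progressively measurable $u$. Let $I_t(\varphi)$ be the right side of (2) for this $u$. It is a continuous adapted semimartingale.

We have $\operatorname{div}(b^n\varphi)\to\operatorname{div}(b\varphi)$ in $L^1([0,T]\times\mathbb R^d)$. The Itô integral is a bounded linear map between $L^2$ spaces, so it is weakly continuous. Hence, for every $t$ and $\varphi$,

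$$\langle u^n_t,\varphi\rangle\rightharpoonup I_t(\varphi)\quad\text{in }L^2(\Omega). \tag{10}$$

By dominated convergence in $t$, it follows that $\langle u_t,\varphi\rangle=I_t(\varphi)$ for a.e. $(\omega,t)$.

**Every time.** For each $t$, let $\bar u_t\in L^\infty(\Omega\times\mathbb R^d)$ be a weak-$*$ limit point of $(u^n_t)_n$. By (10), $\langle\bar u_t,\varphi\rangle=I_t(\varphi)$ a.s. for every $\varphi$. Testing with a countable $L^1$-dense family of $\varphi$ shows that $\bar u_t=u_t$ for a.e. $t$. Replace $u_t$ by $\bar u_t$ on the remaining null set of times. This changes neither the class of $u$ nor $I_t(\varphi)$. Now (2) holds a.s. for every $t$, so $u$ is a weak $L^\infty$-solution. ∎
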